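\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Valleys of an arbitrary master equation: a renormalization in configuration space \\
with controlled errors and no separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monthus and Garel have proposed to construct the valleys of a disordered sample by decimating its configurations one at a time. Their construction is justified heuristically, and only if the flow reaches an infinite disorder fixed point. We introduce a different renormalization of master equations and prove its validity for every finite irreducible dynamics, without assuming detailed balance, a spectral gap or broad disorder. It produces nested families of disjoint valleys and a closed sequence of renormalized master equations. Every valley confines the dynamics. Every renormalized equation reproduces the microscopic law in total variation, from any initial configuration and uniformly in time, once the observation time is blurred on the renormalization scale. With detailed balance the blurring can be removed, and the valleys have true free-energies, energies and entropies. For a directed polymer or a spin-glass of volume $V$ at any fixed positive temperature, all renormalized barriers agree with the logarithms of the relaxation times up to $O(\ln V)$, whereas the error of decimation can be of order $V$. A window of order $\ln V$ between the barriers for confinement and for equilibration is shown to be unavoidable in general.
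\end{abstract}

\maketitle

\section{Introduction}

A glassy system observed during a time $t$ explores only a part of its configuration space. In Palmer's description of broken ergodicity \cite{Palmer}, this space splits into components, or valleys, which the system rarely leaves and inside which it is equilibrated. The valleys merge as $t$ grows. The droplet theory \cite{FH} makes scaling hypotheses on their free-energies and on the barriers between them, but does not say how to find them in a given sample.

Monthus and Garel \cite{MG} addressed this question with a strong disorder renormalization (RG) of the master equation \cite{MGshort,review}, in which the configuration with the largest exit rate is repeatedly eliminated. The survivors label the valleys, and RG rules give their free-energies, energies and entropies. The rules can be written for any master equation. Their accuracy, however, rests on the hypothesis that the distribution of barriers broadens indefinitely, which has to be tested numerically for each model. There is also a difficulty with entropy. A valley may contain exponentially many typical configurations, and the trajectory may leave it long before it returns to the one that serves as its label.

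The rigorous theory of metastability provides hierarchies of effective chains when the time scales separate asymptotically \cite{BEGK,BL,LX,BLR}, and the soft measures of Ref.~\cite{BG} are designed for valleys with a large entropy. Errors of reduced models have been bounded for a prescribed clustering \cite{SNS,HMS}, and for propagators assumed to be almost idempotent with a bounded number of slow modes \cite{LLR}. Two works without such hypotheses are closest to ours, and both require detailed balance. Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM} ask for local equilibria of small overlap whose evolution is nearly that of a smaller Markov chain. They construct candidates from random forests and bound the expected error of one time step, summed over the valleys. Fornace and Lindsey \cite{FL} compress a chain onto selected configurations, and bound the error in the spectral and nuclear norms by the Nystr\"om error of the selection. Such norms do not control a quench, because converting them into a bound for a given initial configuration costs a factor exponential in the volume. For graphs, higher-order Cheeger inequalities \cite{LOT,Li} turn small eigenvalues into disjoint sets of small conductance, but do not provide a dynamics between these sets.

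Our purpose is to obtain the whole construction sought in Ref.~\cite{MG} as a theorem, valid for every finite irreducible master equation. The only quantity that enters the loss of time resolution per RG step, besides the tolerance, is the logarithm $H$ of the inverse of the smallest stationary probability. It enters polynomially, and it is of the order of the volume for the usual lattice models. The errors are controlled for every valley, however small its weight, for every initial condition, and uniformly in time. To our knowledge, no earlier construction has these properties, even with detailed balance.

Section \ref{setting} fixes the notation and recalls the decimation rule. Section \ref{rg} gives the new RG rules, states the main result (Theorem 1) and proves it. Section \ref{balance} contains the additional statements that hold with detailed balance (Theorem 2). Section \ref{examples} applies the results to disordered models and shows by examples which losses cannot be avoided. We conclude in section \ref{conclusion}.

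\section{Microscopic and coarse-grained dynamics}
\label{setting}

\subsection{Microscopic master equation}

Let $\Omega$ be a set of $N\ge2$ configurations and $w(x,y)$ the transition rate from $x$ to $y\ne x$. We assume only irreducibility. The process is denoted by $X_t$ and its stationary law by $\pi$. Laws are row vectors and observables are column vectors. The generator and the propagator are
\begin{equation}
Lf(x)=\sum_y w(x,y)\,[f(x)-f(y)],\qquad P_t=e^{-tL}.
\end{equation}
Two numbers will characterize the dynamics:
\begin{equation}
t_0=\frac{1}{\max_x\sum_y w(x,y)},\qquad
H=\max\Big\{1,\ \ln\frac{1}{\min_x\pi(x)}\Big\}.
\end{equation}
We write $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and $\|f\|_2^2=\langle f,f\rangle$, and we introduce the symmetrized fluxes
\begin{equation}
c(x,y)=\tfrac12\,[\pi(x)w(x,y)+\pi(y)w(y,x)],\qquad c(A,B)=\sum_{x\in A,\,y\in B}c(x,y).
\end{equation}
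By stationarity, $c(A,A^c)$ is the probability flux out of $A$, one has $\sum_y c(x,y)\le\pi(x)/t_0$, and
\begin{equation}
{\cal E}(f)\equiv\langle f,Lf\rangle=\frac12\sum_{x,y}c(x,y)\,[f(x)-f(y)]^2\le\frac{2}{t_0}\|f\|_2^2 .
\label{dirichlet}
\end{equation}

Two stochastic matrices will be compared through the norm
\begin{equation}
\|M\|=\max_x\ \frac12\sum_y|M(x,y)|
\end{equation}
of their difference, which is the total variation distance for the worst initial condition. This norm does not increase when $M$ is multiplied on either side by a stochastic matrix.

Finally, $0=\sigma_0<\sigma_1\le\dots\le\sigma_{N-1}\le2/t_0$ are the singular values of $L$ for the norm $\|\cdot\|_2$. With detailed balance they are the relaxation rates. Without it, $1/\sigma_1$ is the time needed for time averages to converge, as shown by Chatterjee \cite{Chatterjee}.

\subsection{Reminder on the decimation of configurations \cite{MG}}

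When the configuration $z$ with the largest exit rate $W_{out}(z)$ is eliminated, the rates between the survivors become
\begin{equation}
W^{new}(x\to y)=W(x\to y)+\frac{W(x\to z)\,W(z\to y)}{W_{out}(z)} ,
\label{decimation}
\end{equation}
and the RG scale is $-\ln W_{out}(z)$. The same rule was proposed for fast states in Ref.~\cite{PV}. With detailed balance it conserves the ratio $W(x\to y)/W(y\to x)$. The free-energy difference that Ref.~\cite{MG} reads from this ratio is therefore the energy difference of the two labels $x$ and $y$, and does not depend on how many configurations each label represents. We will work with sets of configurations and carry their total weights along the flow.

\subsection{Notion of blurred observation time}

A coarse-grained description has a finite time resolution $s$. We set
\begin{equation}
R_s=(1+sL)^{-1},\qquad L^{[s]}=LR_s=\frac{1-R_s}{s},\qquad P_t^{[s]}=e^{-tL^{[s]}},
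\end{equation}
with $L^{[0]}=L$. The stochastic matrix $R_s$ is the propagator averaged over an exponential time of mean $s$. Expanding the exponential gives
\begin{equation}
P^{[s]}_t=\sum_{n\ge0}e^{-t/s}\frac{(t/s)^n}{n!}\,R_s^n={\mathbb E}\,P_{\theta_s(t)} ,
\label{poisson}
\end{equation}
where $\theta_s(t)$ is the sum of a Poisson number, of mean $t/s$, of independent exponential times of mean $s$. This time has mean $t$ and variance $2ts$. So $P_t^{[s]}$ is the true microscopic evolution, observed with a slightly imprecise clock. The following identities between rational functions of $L$ are immediate:
\begin{equation}
(L^{[s]})^{[u]}=L^{[s+u]},\qquad
R_s\,(1+uL^{[s]})^{-1}=R_{s+u},\qquad
(1+uL^{[s]})^{-1}=\frac{s+uR_{s+u}}{s+u}.
\label{compose}
\end{equation}

\section{Renormalization of an arbitrary master equation}
\label{rg}

\subsection{The RG rules}

We fix a tolerance $0<\epsilon\le1/4$ and put
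\begin{equation}
\phi=\frac{\epsilon^2}{4H},\qquad
\tau=\frac{200}{\phi^2\epsilon}=\frac{3200\,H^2}{\epsilon^5},\qquad
b=\frac{4H\tau}{\epsilon^2}=\frac{12800\,H^3}{\epsilon^7}.
\label{parameters}
\end{equation}
The number $b$ is the factor by which time is rescaled at each step. No attempt has been made to optimize these constants. One step acts on an irreducible master equation whose exit rates are at most $1$ and whose stationary probabilities are at least $e^{-H}$. In describing it we reuse the symbols $\Omega,L,\pi,c,{\cal E}$.

\medskip
(1) {\it Form clusters.} Start from the partition of $\Omega$ into singletons, and apply the two following moves until neither is possible.

{\it Splitting.} For a cluster $A$ with at least two elements, let $f_A$ be the mean of $f$ under $\pi(\cdot|A)$, and let
\begin{equation}
\lambda_A=\min_f\ \frac{\frac12\sum_{x,y\in A}c(x,y)[f(x)-f(y)]^2}{\sum_{x\in A}\pi(x)[f(x)-f_A]^2}
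\end{equation}
be its internal gap. Cheeger's inequality \cite{Cheeger} states that, among the upper and lower level sets of a minimizer, there is a set $B$ with $0<\pi(B)\le\pi(A)/2$ and $c(B,A\setminus B)\le\sqrt{2\lambda_A}\,\pi(B)$. If $\lambda_A<\phi^2/8$, replace $A$ by $B$ and $A\setminus B$.

{\it Merging.} Make a list of all clusters and cross them off one by one. A cluster $A$ may be crossed off if $c(A,Y\setminus A)\le\frac12\epsilon^2\pi(A)$, where $Y$ is the union of the clusters still on the list. If this procedure gets stuck, merge all the clusters that remain on the list.

When no move is possible, number the clusters $A_1,\dots,A_m$ in the order in which they were crossed off. With $a_i=\pi(A_i)$ and $c_{ik}=c(A_i,A_k)$, we then have
\begin{equation}
\lambda_{A_i}\ge\frac{\phi^2}{8}\quad\text{(if $|A_i|\ge2$)},\qquad\qquad \sum_{k>i}c_{ik}\le\frac{\epsilon^2}{2}\,a_i .
\label{clusters}
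\end{equation}

\medskip
(2) {\it Select the valleys.} Call $A_i$ a valley if $c(A_i,A_i^c)\le\epsilon a_i$, and transient otherwise. By Eq.~(\ref{clusters}), $A_1$ is a valley, and a transient cluster satisfies $\sum_{k<i}c_{ik}>\epsilon a_i/2$. For a transient $A_i$ and $k<i$, define
\begin{equation}
K(i,k)=\frac{c_{ik}}{\sum_{l<i}c_{il}},
\end{equation}
and set all other entries of $K$ to zero. The walk with transition probabilities $K$ has a decreasing index, so it stops in a valley. Let $\Omega'$ be the set of labels $C$ of the valleys. Let $J(x,C)$ be the probability that this walk, started from the cluster of $x$, stops in $C$.

\medskip
(3) {\it Renormalize the rates.} Define the weights, the local equilibria and the new generator by
\begin{equation}
\pi'=\pi J,\qquad J^*(C,x)=\frac{\pi(x)J(x,C)}{\pi'(C)},\qquad L'=\frac{1-J^*R_bJ}{b}.
\label{rule}
\end{equation}
The matrix $J^*R_bJ$ is stochastic, has positive entries and preserves $\pi'$. Hence $L'$ generates an irreducible master equation on $\Omega'$ with stationary law $\pi'$. Its exit rates are at most $1/b$, and $\pi'(C)\ge e^{-H}$.

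\medskip
(4) Multiply the unit of time by $b$ and go back to (1).

\medskip
Splitting along sparse cuts is the standard route to an expander decomposition \cite{KVV}, and iterated contraction of the clusters leads to the expander hierarchies of Ref.~\cite{GRST}. The order of crossing off is a weighted version of the smallest-last ordering \cite{MB}. The lumped resolvent in Eq.~(\ref{rule}) is a Markov state model \cite{SNS} with an exponential lag time, and is used for random forest partitions in Ref.~\cite{ACGM}. The role of the merging move is to make Eq.~(\ref{clusters}) hold for every cluster, and not merely on average.

\subsection{Properties of the RG flow}

We return to the microscopic unit of time and set
\begin{equation}
t_j=b^jt_0,\qquad s_j=t_1+\dots+t_j\le2t_j\qquad(s_0=0).
\end{equation}
Start from $\Omega_0=\Omega$, $L_0=L$, $\pi_0=\pi$ and $\Lambda_0=1$. One step applied to $t_jL_j$ yields a set $\Omega_{j+1}$ of $N_{j+1}$ labels, a matrix $J_j$, the law $\pi_{j+1}=\pi_jJ_j$, and
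\begin{equation}
L_{j+1}=\frac{1-J_j^*(1+t_{j+1}L_j)^{-1}J_j}{t_{j+1}},\qquad
\Lambda_{j+1}=\Lambda_j\,(1+t_{j+1}L_j)^{-1}J_j .
\label{flow}
\end{equation}
The flow is closed, since $L_{j+1}$ is computed from $L_j$ alone. The stochastic matrix $\Lambda_j$ converts a microscopic initial condition into a renormalized one.

To each label we attach a set of microscopic configurations. At level $0$ we take $U_x=\{x\}$. If $C\in\Omega_{j+1}$ labels the cluster $A_C\subset\Omega_j$, we take $U_C=\bigcup_{B\in A_C}U_B$. The sets $U_C$ of a given level are disjoint, and they are our valleys. We write
\begin{equation}
\Pi_j(C,x)=\pi(x\,|\,U_C),\qquad C\in\Omega_j .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it For every finite irreducible master equation and every level $j\ge1$ with $j\epsilon\le1/128$, the following properties hold.

(a) Weights. For every $C\in\Omega_j$,
\begin{equation}
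(1-j\epsilon)\,\pi_j(C)\le\pi(U_C)\le\pi_j(C).
\label{weights}
\end{equation}

(b) Dynamics. For every $t\ge0$,
\begin{align}
\big\|R_{s_j}P_t^{[s_j]}-\Lambda_j\,e^{-tL_j}\,\Pi_j\big\|&\le2j\epsilon,\label{quench}\\
\big\|\Pi_jP_t^{[s_j]}-e^{-tL_j}\,\Pi_j\big\|&\le3j\epsilon .\label{intertwine}
\end{align}

(c) Confinement. If $X_0$ has law $\pi(\cdot|U_C)$ with $C\in\Omega_j$, then
\begin{equation}
{\rm Prob}(X_t\notin U_C)\le22\,j\epsilon\qquad\text{for every }t\le t_{j-1}.
\label{confine}
\end{equation}

(d) Number of valleys. One has
\begin{equation}
\sigma_{N_j-1}\le\frac{1}{2t_{j-1}},\qquad\text{and, if $N_j<N$,}\qquad \sigma_{N_j}\ge\frac{1}{4t_j}.
\label{count}
\end{equation}}

Equation (\ref{quench}) says that, from any initial configuration, the law at the blurred time $t$ is close to a mixture of the restricted stationary laws, with weights that solve the renormalized master equation. Averaging it over an exponential time $t$ of mean $u$ and using Eq.~(\ref{compose}) gives the same statement for plain time averages:
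\begin{equation}
\big\|R_{u+s_j}-\Lambda_j(1+uL_j)^{-1}\Pi_j\big\|\le2j\epsilon\qquad(u\ge0).
\end{equation}
Equation (\ref{intertwine}) is an approximate intertwining relation with disjoint supports, of the kind sought in Ref.~\cite{ACGM}. The case $t=0$ of Eq.~(\ref{quench}) factorizes the propagator at a random time, as in the interweaving relations of Miclo and Patie \cite{MP}.

Part (b) also controls correlations in time. Observe $X$ after $r$ successive independent blurred intervals, the first described by $R_{s_j}P^{[s_j]}_{u_1}$ and the others by $P_{u_2}^{[s_j]},\dots,P_{u_r}^{[s_j]}$, and record the valley it occupies (or a blank). The recorded sequence is within $3rj\epsilon$ in total variation of the renormalized chain observed after the intervals $u_1,\dots,u_r$. This follows by induction on $r$, keeping the current configuration together with the past labels, since a sample of $\Pi_j(C,\cdot)$ always has the label $C$.

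The rest of this section proves Theorem 1. Subsections \ref{terminate}--\ref{resample} concern a single step, in the units used for rules (1)--(4).

\subsection{Inter-valley entropy as a Lyapunov function}
\label{terminate}

To see that rule (1) terminates, we associate with a partition the function
\begin{equation}
{\cal G}=\sum_Ac(A,A^c)-\phi\,S^{inter},\qquad S^{inter}=-\sum_A\pi(A)\ln\pi(A).
\end{equation}
Here $S^{inter}$ is the inter-valley entropy of Refs.~\cite{Palmer,MG}. Entropic objectives for clustering also appear in Ref.~\cite{RB}.

A splitting raises the total flux by $2c(B,A\setminus B)<\phi\,\pi(B)$. It raises $S^{inter}$ by at least $(2\ln2)\,\pi(B)$, by concavity of the binary entropy. A merging into $Y$ lowers the total flux by $\sum_{A\subset Y}c(A,Y\setminus A)>2\phi H\pi(Y)$, and lowers $S^{inter}$ by
\begin{equation}
\sum_{A\subset Y}\pi(A)\ln\frac{\pi(Y)}{\pi(A)}\le H\pi(Y).
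\end{equation}
Each move thus lowers ${\cal G}$ by at least $\phi e^{-H}/3$. Since $-1\le{\cal G}\le1$, there are at most $6e^H/\phi$ moves.

\subsection{Transient weight and internal equilibration}

The matrix $Q=JJ^*$ assigns a valley to the current configuration and then resamples the configuration from the local equilibrium of that valley. It is stochastic, and $\pi(x)Q(x,y)$ is symmetric. We put ${\cal D}(f)=\langle f,(1-Q)f\rangle$.

\medskip\noindent{\bf Lemma 1.} {\it For every valley $C$ and every function $f$,
\begin{equation}
(1-\epsilon)\,\pi'(C)\le\pi(A_C)\le\pi'(C),\qquad\qquad {\cal D}(f)\le\tau\,{\cal E}(f).
\label{lemma1}
\end{equation}}

\noindent{\it Proof.} By rule (2), $a_iK(i,k)\le(2/\epsilon)\,c_{ik}$, and $K(i,k)=0$ unless $i>k$. Equation (\ref{clusters}) then gives
\begin{equation}
(aK)(k)\le\frac2\epsilon\sum_{i>k}c_{ik}\le\epsilon\,a_k,\qquad\text{hence}\qquad aK^n\le\epsilon^na .
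\label{geometric}
\end{equation}
For a valley, $\pi'(C)=\sum_{n\ge0}(aK^n)(C)$ lies between $a_C$ and $a_C/(1-\epsilon)$. This is the first claim.

Let $\bar f$ be the function equal to $f_i\equiv f_{A_i}$ on each cluster $A_i$. The internal gaps in Eq.~(\ref{clusters}) give
\begin{equation}
\|f-\bar f\|_2\le\frac{\sqrt8}{\phi}\sqrt{{\cal E}(f)} .
\end{equation}
The triangle inequality for $\sqrt{\cal E}$ and the upper bound in Eq.~(\ref{dirichlet}) then give
\begin{equation}
\sqrt{{\cal E}(\bar f)}\le\sqrt{{\cal E}(f)}+\sqrt2\,\|f-\bar f\|_2\le\Big(1+\frac4\phi\Big)\sqrt{{\cal E}(f)} .
\end{equation}
Draw $x$ from $\pi$. Let $I_0$ be the index of its cluster and $I_0,I_1,\dots,I_\ell$ the walk of rule (2). Given $I_\ell=C$, the law of $x$ is $J^*(C,\cdot)$. Therefore ${\cal D}(f)$ is the mean conditional variance of $f(x)$ given $I_\ell$, and
\begin{equation}
{\cal D}(f)\le{\mathbb E}\,[f(x)-f_{I_\ell}]^2 .
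\end{equation}
By Eq.~(\ref{geometric}), the step number $n$ of the walk contributes
\begin{equation}
{\mathbb E}\big[(f_{I_n}-f_{I_{n+1}})^2;\,\ell>n\big]
=\sum_{k<i}(aK^n)(i)\,K(i,k)\,(f_i-f_k)^2\le\frac{2\epsilon^n}{\epsilon}\,{\cal E}(\bar f).
\end{equation}
We add these contributions with Minkowski's inequality, using $\sum_n\epsilon^{n/2}\le2$:
\begin{equation}
\sqrt{{\cal D}(f)}\le\|f-\bar f\|_2+\sqrt{\frac8\epsilon}\,\sqrt{{\cal E}(\bar f)}
\le\frac{\sqrt8\,(\sqrt\epsilon+\phi+4)}{\phi\sqrt\epsilon}\sqrt{{\cal E}(f)} .
\end{equation}
Since $\sqrt\epsilon+\phi+4\le5$, the square of the last prefactor is at most $200/(\phi^2\epsilon)=\tau$. $\Box$

\subsection{Repeated resampling does not accumulate errors}
\label{resample}

The renormalized dynamics amounts to inserting a resampling $Q$ after each factor $R=R_b$. A bound obtained by adding the errors of successive insertions would grow with their number. The next lemma avoids this, because the total entropy that a trajectory can dissipate is at most $H$. Entropy dissipation has been used to control slowly mixing chains in Refs.~\cite{Shkolnikov,LMRRW}. Here it is combined with a martingale bound along an interpolation between the two dynamics.

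\medskip\noindent{\bf Lemma 2.} {\it For every integer $n\ge0$,
\begin{equation}
\|(RQ)^n-R^n\|\le2\sqrt{\tau H/b}=\epsilon .
\label{lemma2}
\end{equation}}

\noindent{\it Proof.} We use two elementary inequalities. Let $\kappa(x,y)\ge0$ be symmetric, let $f\ge0$, and write $\Delta f=f(x)-f(y)$. The Cauchy--Schwarz inequality and $(\sqrt{f(x)}+\sqrt{f(y)})^2\le2f(x)+2f(y)$ give
\begin{equation}
\Big|\frac12\sum_{x,y}\kappa\,\Delta f\,\Delta g\Big|\le
\Big[\frac12\sum_{x,y}\kappa\,(\Delta\sqrt f)^2\Big]^{1/2}
\Big[2\sum_{x,y}\kappa\,f(x)\,(\Delta g)^2\Big]^{1/2}.
\label{cs}
\end{equation}
For $f>0$, the bound $\ln z\ge1-1/z$ with $z=\sqrt{f(x)/f(y)}$ gives the standard inequality \cite{DSC}
\begin{equation}
\langle f,L\ln f\rangle\ge2\,{\cal E}(\sqrt f),
\label{dissipation}
\end{equation}
which does not require detailed balance.

Fix an initial law $\nu$ and a function $0\le g\le1$. For $0\le v\le1$ put $Q_v=1-v(1-Q)$ and $G(v)=\nu(RQ_v)^ng$. We have to bound $|G(1)-G(0)|$. For $1\le m\le n$, let $f_m>0$ be the density of $\nu(RQ_v)^{m-1}R$ with respect to $\pi$, and let $g_m=(RQ_v)^{n-m}g$. Then
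\begin{equation}
G'(v)=-\sum_{m=1}^n\langle f_m,(1-Q)g_m\rangle .
\end{equation}
We apply Eq.~(\ref{cs}) with $\kappa=\pi Q$, and then the Cauchy--Schwarz inequality in $m$:
\begin{equation}
|G'(v)|\le\Big[\sum_m{\cal D}(\sqrt{f_m})\Big]^{1/2}\Big[2\sum_m\langle f_m,\gamma_m\rangle\Big]^{1/2},
\qquad\gamma_m(x)=\sum_yQ(x,y)[g_m(y)-g_m(x)]^2 .
\label{derivative}
\end{equation}

Consider the first factor. For a probability density $f$, the relative entropy ${\rm Ent}(f)=\langle f,\ln f\rangle$ lies between $0$ and $H$. If one application of $R$ changes the density $h$ into $f$, then $\langle h-f,\psi\rangle=b\,\langle f,L\psi\rangle$ for every function $\psi$. The convexity of $z\ln z$ and Eq.~(\ref{dissipation}) yield
\begin{equation}
{\rm Ent}(h)-{\rm Ent}(f)\ge\langle h-f,1+\ln f\rangle=b\,\langle f,L\ln f\rangle\ge2b\,{\cal E}(\sqrt f).
\end{equation}
An application of $Q_v$ cannot increase the relative entropy, because $Q_v$ preserves $\pi$. Summing over $m$ and using Lemma 1, we obtain
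\begin{equation}
\sum_m{\cal D}(\sqrt{f_m})\le\frac{\tau H}{2b}.
\label{first}
\end{equation}

For the second factor, run the chain that alternates $R$ and $Q_v$ from $\nu$. The conditional expectation of the final value of $g$, given the past, is a martingale with values in $[0,1]$. Its increments therefore have a total variance of at most $1/4$. Just before the $m$-th application of $Q_v$, the configuration has the density $f_m$. Given that it equals $x$, the next increment has the variance
\begin{equation}
v\,\gamma_m(x)-v^2\,[Qg_m(x)-g_m(x)]^2\ge v(1-v)\,\gamma_m(x).
\end{equation}
Hence
\begin{equation}
\sum_m\langle f_m,\gamma_m\rangle\le\frac{1}{4v(1-v)}.
\label{second}
\end{equation}
Equations (\ref{derivative}), (\ref{first}) and (\ref{second}) give $|G'(v)|\le\frac12\sqrt{\tau H/b}\,/\sqrt{v(1-v)}$. The integral of $1/\sqrt{v(1-v)}$ over $[0,1]$ is less than $4$, which proves the lemma. $\Box$

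\medskip
Now $RJ\,(J^*RJ)^nJ^*=(RQ)^{n+1}$ and $(J^*RJ)^nJ^*=J^*(RQ)^n$. Averaging over $n$ with the Poisson weights of Eq.~(\ref{poisson}), we deduce from Lemma 2 that for all $t\ge0$
\begin{equation}
\big\|R\,e^{-tL^{[b]}}-RJ\,e^{-tL'}J^*\big\|\le\epsilon,\qquad\qquad
\big\|J^*e^{-tL^{[b]}}-e^{-tL'}J^*\big\|\le\epsilon .
\label{onestep}
\end{equation}

\subsection{Iteration along the flow}

Iterating the first part of Eq.~(\ref{lemma1}) gives $(1-\epsilon)^j\pi_j(C)\le\pi(U_C)\le\pi_j(C)$, which proves part (a).

Let $\tilde\Pi_j=J_{j-1}^*\cdots J_0^*$, with $\tilde\Pi_0=1$. For $B\in A_C$ one has $J_j^*(C,B)=\pi_j(B)/\pi_{j+1}(C)$. By induction, $\tilde\Pi_j(C,x)\ge\pi(x)/\pi_j(C)$ for $x\in U_C$. Part (a) then gives $\tilde\Pi_j\ge(1-j\epsilon)\Pi_j$ entry by entry, so that
\begin{equation}
\|\tilde\Pi_j-\Pi_j\|\le j\epsilon .
\label{softhard}
\end{equation}

We claim that for all $t\ge0$
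\begin{equation}
\big\|R_{s_j}P_t^{[s_j]}-\Lambda_je^{-tL_j}\tilde\Pi_j\big\|\le j\epsilon,\qquad\qquad
\big\|\tilde\Pi_jP_t^{[s_j]}-e^{-tL_j}\tilde\Pi_j\big\|\le j\epsilon .
\label{soft}
\end{equation}
This is trivial for $j=0$. Assume it at level $j$ and put $u=t_{j+1}$. In the first inequality, replace $t$ by $\theta_u(t)$ plus an independent exponential time of mean $u$, and average. In the second, replace $t$ by $\theta_u(t)$, average, and multiply on the left by $J_j^*$. By Eq.~(\ref{compose}) the results are
\begin{align}
\big\|R_{s_{j+1}}P_t^{[s_{j+1}]}-\Lambda_j\,(1+uL_j)^{-1}e^{-tL_j^{[u]}}\,\tilde\Pi_j\big\|&\le j\epsilon,\\
\big\|\tilde\Pi_{j+1}P_t^{[s_{j+1}]}-J_j^*\,e^{-tL_j^{[u]}}\,\tilde\Pi_j\big\|&\le j\epsilon .
\end{align}
Equation (\ref{onestep}) for the step $j\to j+1$ turns these into Eq.~(\ref{soft}) at level $j+1$. Finally, replacing $\tilde\Pi_j$ by $\Pi_j$ with Eq.~(\ref{softhard}) proves part (b).

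\subsection{Confinement within each valley}

Fix $C\in\Omega_j$, and write $i=j-1$, $A=A_C\subset\Omega_i$ and $U=U_C$. Let $q(t)$ be the probability in Eq.~(\ref{confine}).

By rule (2), the stationary chain of level $i$ jumps out of $A$ at a mean rate of at most $\epsilon\,\pi_i(A)/t_i$. Started from $\pi_i(\cdot|A)$, it is thus outside $A$ at time $t$ with probability at most $\epsilon t/t_i$. We have $\pi(\cdot|U)=\nu\,\Pi_i$, where $\nu(B)=\pi(U_B)/\pi(U)$ for $B\in A$. Part (a) gives $\nu\le2\,\pi_i(\cdot|A)$. Equation (\ref{intertwine}) at level $i$, which is trivial if $i=0$, then implies
\begin{equation}
{\mathbb E}\,q(\theta_{s_i}(t))\le\frac{2\epsilon t}{t_i}+3i\epsilon .
\end{equation}
We average over an exponential time $t$ of mean $2t_i\ge s_i$ and use the last identity of Eq.~(\ref{compose}). If $\xi$ is an exponential time of mean $u_j=2t_{j-1}+s_{j-1}$, we obtain
\begin{equation}
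{\mathbb E}\,q(\xi)\le2\,(4\epsilon+3i\epsilon)\le8j\epsilon .
\label{escape}
\end{equation}

For the stationary process, the probability that exactly one of $X_0$ and $X_t$ lies in $U$ equals $2\pi(U)q(t)$. Comparing the three times $0$, $t$ and $t+\xi$ shows that $q(t)\le q(\xi)+q(t+\xi)$. Moreover ${\mathbb E}\,q(t+\xi)\le e^{t/u_j}\,{\mathbb E}\,q(\xi)$. For $t\le t_{j-1}\le u_j/2$ this gives $q(t)\le(1+\sqrt e)\,8j\epsilon\le22j\epsilon$, which is part (c).

\subsection{Number of valleys and renormalized barriers}

Let $f=\sum_Cz_C{\bf 1}_{U_C}$, with $C$ running over $\Omega_j$, and let $g=R_{u_j}f$. A pair of configurations meets at most two valleys. For the stationary process, Jensen's inequality and Eq.~(\ref{escape}) therefore give
\begin{equation}
\|f-g\|_2^2\le{\mathbb E}[f(X_0)-f(X_\xi)]^2\le2\sum_Cz_C^2\cdot2\pi(U_C)\cdot8j\epsilon\le\frac14\|f\|_2^2 .
\end{equation}
Since $f-g=u_jLg$, it follows that $u_j\|Lg\|_2\le\frac12\|f\|_2\le\|g\|_2$. These functions $g$ form a space of dimension $N_j$. The min-max principle gives $\sigma_{N_j-1}\le1/u_j\le1/(2t_{j-1})$.

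For the other bound, let $M=R_{s_j}-\Lambda_j\tilde\Pi_j$. By Eq.~(\ref{soft}) at $t=0$, we have $\sum_y|M(x,y)|\le2j\epsilon$. Both terms of $M$ preserve $\pi$, so $\sum_x\pi(x)|M(x,y)|\le2\pi(y)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\|Mf\|_2^2\le4j\epsilon\,\|f\|_2^2\le\tfrac14\|f\|_2^2 .
\end{equation}
The span of the $N_j+1$ lowest right singular vectors of $L$ contains a function $f\ne0$ with $\tilde\Pi_jf=0$. For this function $R_{s_j}f=Mf$. As $R_{s_j}$ is a contraction,
\begin{equation}
\|f\|_2=\|R_{s_j}f+s_jR_{s_j}Lf\|_2\le\big(\tfrac12+s_j\sigma_{N_j}\big)\|f\|_2 .
\end{equation}
Thus $\sigma_{N_j}\ge1/(2s_j)\ge1/(4t_j)$. This completes the proof of Theorem 1. $\Box$

\medskip
We now choose $\epsilon$ so that the theorem covers the whole flow. Let $w_{min}$ be the smallest non-zero rate. Any two configurations are joined by a path of fewer than $N\le e^H$ edges, each with $c\ge e^{-H}w_{min}/2$. The Cauchy--Schwarz inequality along these paths bounds the variance of $f$ under $\pi$ by $e^{2H}{\cal E}(f)/w_{min}$. Hence $1/\sigma_1\le e^{2H}/w_{min}$. For a target accuracy $0<\alpha\le1/128$, take
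\begin{equation}
j_{max}=1+\Big\lceil2H+\ln\frac{1}{t_0w_{min}}\Big\rceil,\qquad\epsilon=\frac{\alpha}{j_{max}} .
\label{choice}
\end{equation}
Then $t_{j_{max}-1}\ge1/\sigma_1$, and part (d) shows that a single valley is left at level $j_{max}$. All the errors in parts (a)--(c) are at most $22\alpha$ throughout the flow.

Define the $k$-th renormalized barrier as $\Gamma_k=\ln t_{j(k)}$, where $j(k)$ is the first level with at most $k$ valleys.

\medskip\noindent{\bf Corollary.} {\it With the choice (\ref{choice}), for every $1\le k\le N-1$,
\begin{equation}
-\ln4\ \le\ \Gamma_k-\ln\frac1{\sigma_k}\ \le\ 2\ln b .
\label{barriers}
\end{equation}}

\noindent Indeed, for $j=j(k)$ we have $\sigma_k\ge\sigma_{N_j}\ge1/(4t_j)$. If $j\ge2$, then $\sigma_k\le\sigma_{N_{j-1}-1}\le b^2/t_j$. If $j=1$, then $\sigma_k\le2/t_0\le b^2/t_1$.

The familiar metastable picture is a special case. If $\sigma_{k-1}<1/(4t_j)$ and $\sigma_k>1/(2t_{j-1})$, part (d) forces $N_j=k$. A wide gap in the singular values therefore produces a plateau $N_j=\dots=N_{j'}$. Along a plateau all clusters are singletons and all are valleys, so the sets $U_C$ do not change. The same sets are then equilibrated at the scale $t_j$ and confining up to $t_{j'-1}$.

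\section{RG flow with detailed balance}
\label{balance}

\subsection{Free-energies, energies and entropies of the valleys}

Suppose now that $\pi(x)\propto e^{-\beta e(x)}$ and $\pi(x)w(x,y)=\pi(y)w(y,x)$. Since the valleys are sets of configurations, their thermodynamic functions have their usual meaning. The free-energy is given by $e^{-\beta F_C}=\sum_{x\in U_C}e^{-\beta e(x)}$, while $E_C$ and $S_C$ are the mean energy and the entropy of $\pi(\cdot|U_C)$. With $r_B=e^{-\beta(F_B-F_C)}$, they obey the exact recursions
\begin{equation}
e^{-\beta F_C}=\sum_{B\in A_C}e^{-\beta F_B},\qquad
E_C=\sum_{B\in A_C}r_BE_B,\qquad
S_C=\sum_{B\in A_C}r_B\,(S_B-\ln r_B).
\end{equation}
For two sub-valleys these are the rules that Ref.~\cite{MG} uses under the hypothesis of quasi-equilibrium. That hypothesis is now replaced by the following statement, in which $W_j$ denotes the transition rates of $L_j$.

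\medskip\noindent{\bf Theorem 2.} {\it Assume detailed balance and $j\epsilon\le1/128$, with $j\ge1$.

(a) The generator $L_j$ satisfies detailed balance with respect to $\pi_j$, and
\begin{equation}
\Big|\ln\frac{W_j(C'\to C)}{W_j(C\to C')}+\beta\,(F_C-F_{C'})\Big|\le2j\epsilon .
\end{equation}

(b) For every $t>0$, without any blurring,
\begin{equation}
\big\|P_t-\Lambda_je^{-tL_j}\Pi_j\big\|\le2j\epsilon+6\sqrt{\frac{Ht_j}{t}} .
\label{sharp}
\end{equation}

(c) Let $\lambda_k=\sigma_k$ and $\lambda_k^{(j)}$ be the eigenvalues of $L$ and $L_j$ in increasing order. For $1\le k<N_j$,
\begin{equation}
\frac{1}{\lambda_k^{(j)}}\le\frac1{\lambda_k}+s_j\le\frac{(1+\epsilon^2)^j}{\lambda_k^{(j)}} .
\label{eigen}
\end{equation}}

For part (a), note that $J^*$ is the adjoint of $J$ for the weights $\pi$ and $\pi'$. So $J^*R_bJ$ is self-adjoint whenever $L$ is. The ratio of the two rates is then $\pi_j(C)/\pi_j(C')$, and Eq.~(\ref{weights}) concludes, since $-\ln(1-j\epsilon)\le2j\epsilon$.

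\subsection{Removing the blurring}

Fix a law $\nu$ and a function $0\le g\le1$. For $0<r<t$, let $f_r$ be the density of $\nu P_r$. Let $g_r=P_{t-r}g$ and $\gamma_r(x)=\sum_yw(x,y)[g_r(y)-g_r(x)]^2$. Direct differentiation and Eq.~(\ref{dissipation}) give
\begin{equation}
\frac{d}{dr}{\rm Ent}(f_r)=-\langle f_r,L\ln f_r\rangle\le-2{\cal E}(\sqrt{f_r}),\qquad\qquad
\frac{d}{dr}\langle f_r,g_r^2\rangle=\langle f_r,\gamma_r\rangle .
\end{equation}
Hence $\int_0^t{\cal E}(\sqrt{f_r})\,dr\le H/2$, and $\int_0^t\langle f_r,\gamma_r\rangle\,dr=\nu\,[P_t(g^2)-(P_tg)^2]\le1/4$.

For every $r$ we have $\partial_t(\nu P_tg)=-\langle f_r,Lg_r\rangle$. Detailed balance allows us to apply Eq.~(\ref{cs}) with $\kappa=\pi w$. Integrating over $r$, we find $t\,|\partial_t(\nu P_tg)|\le\sqrt H/2$. Consequently
\begin{equation}
\|P_{t'}-P_t\|\le\min\Big\{1,\ \frac{\sqrt H}{2}\,\Big|\ln\frac{t'}{t}\Big|\Big\}\le2\sqrt H\ \frac{|t'-t|}{t},
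\end{equation}
where the last inequality is checked separately for $t'\ge t/2$ and $t'<t/2$.

The matrix $R_sP_t^{[s]}$ is the average of $P_{t'}$ over a random time with ${\mathbb E}(t'-t)^2=2s^2+2ts$. For $t\ge s$, it is therefore within $4\sqrt{Hs/t}$ of $P_t$. With $s=s_j\le2t_j$, Eq.~(\ref{quench}) gives Eq.~(\ref{sharp}). For $t<s_j$, the right-hand side of Eq.~(\ref{sharp}) exceeds $1$ and there is nothing to prove.

\subsection{Relaxation rates of the renormalized equation}

Consider one step, with $R=R_b$. Lemma 1 reads $0\le1-Q\le\tau L$ as an inequality between self-adjoint operators. Since $LR=(1-R)/b$, it implies
\begin{equation}
1-R\ \le\ 1-R^{1/2}QR^{1/2}\ \le\ \Big(1+\frac\tau b\Big)(1-R),
\end{equation}
where $\tau/b\le\epsilon^2$. The eigenvalues of $J^*RJ$ are the $|\Omega'|$ largest eigenvalues of $R^{1/2}JJ^*R^{1/2}=R^{1/2}QR^{1/2}$. By the min-max principle, the eigenvalues $\lambda'_k$ of $L'$ satisfy
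\begin{equation}
\frac{1}{\lambda_k'}\le\frac1{\lambda_k}+b\le\frac{1+\epsilon^2}{\lambda'_k}.
\end{equation}
In microscopic units, the additive term of the step $j\to j+1$ is $t_{j+1}$. Induction on $j$ gives Eq.~(\ref{eigen}) and completes the proof of Theorem 2. $\Box$

So the renormalized equation reproduces all relaxation times much longer than $t_j$ with a small relative error, prefactors included.

\section{Examples}
\label{examples}

\subsection{Directed polymers and spin-glasses}

Consider a Metropolis dynamics on $N\le e^{O(V)}$ configurations, with $O(V)$ moves attempted at unit rate and with energies bounded by $O(V)$ in absolute value. At any fixed $\beta<\infty$, both $H$ and $\ln[1/(t_0w_{min})]$ are $O(V)$. The choice $\alpha=1/V$ in Eq.~(\ref{choice}) gives $b=O(V^{17})$. All the errors in Theorem 1(a)--(c) and Theorem 2(a) are then $O(1/V)$, and
\begin{equation}
\Gamma_k=\ln\frac1{\lambda_k}+O(\ln V)\qquad\text{uniformly in }1\le k\le N-1 .
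\label{lattice}
\end{equation}

These hypotheses hold with probability tending to one for the directed polymer of length $V$ studied in Ref.~\cite{MG}, and for the Edwards--Anderson and Sherrington--Kirkpatrick models of $V$ spins, all with Gaussian disorder. Indeed each energy is a centered Gaussian variable of variance $O(V)$, and a union bound over the configurations suffices. Every barrier that grows faster than $\ln V$, in particular any power of the size, is thus obtained with a vanishing relative error, sample by sample.

\subsection{A barrier that decimation does not detect}

Take $V$ independent spins. One of them flips at the rate $2^{-V}$ and the others flip at the rate $1$. The eigenfunctions $\psi_k$ of $L$ are products of spins. The smallest non-zero eigenvalue is $2^{1-V}$, and all the others are at least $2$.

With detailed balance, Eq.~(\ref{decimation}) is the star-mesh transformation of the conductances $\pi(x)W(x\to y)$. It preserves the effective resistance between any two survivors $x$ and $y$. The total conductance $\pi(x)W_{out}(x)$ attached to $x$ is at least the inverse of this resistance. Whatever the order of the decimations, we therefore have
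\begin{equation}
\frac{1}{W_{out}(x)}\le\pi(x)\sum_{k\ge1}\frac{[\psi_k(x)-\psi_k(y)]^2}{\lambda_k}
\le4\cdot2^{-V}\big(2^{V-1}+2^{V-1}\big)=4 .
\end{equation}
The RG scale of decimation never exceeds $\ln4$, while the true barrier is $(V-1)\ln2$. Disorder that changes the weights and the conductances by bounded factors changes these two values by bounded amounts only.

This does not contradict Ref.~\cite{MG}, whose claims are conditional on a flow towards infinite disorder. It shows that the entropy of the valleys can prevent such a flow even when an enormous barrier is present. The rules of section \ref{rg} find this barrier up to $O(\ln V)$, because $H$ and $j_{max}$ are $O(V)$.

\subsection{The window between confinement and equilibration cannot be closed}

Theorem 1 guarantees confinement up to $t_{j-1}$ and equilibration at the later scale $t_j$. Some gap of this kind is necessary. Take $V$ independent spins that all flip at the rate $1$, so that $H=V\ln2$. Suppose that a family of sets $U_C$ has the two following properties.

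(i) Started from $\pi(\cdot|U_C)$, the system is in $U_C$ at time $t_-$ with probability at least $1/2$.

(ii) The law reached from some configuration $x$, at a fixed time or an independent random time of mean at most $1$, is within $1/4$ of a mixture of the laws $\pi(\cdot|U_C)$.

The hypercontractive bound $\langle{\bf 1}_U,P_t{\bf 1}_U\rangle\le\pi(U)^{1+\tanh t}$ \cite{ODonnell}, together with (i), shows that the density of the mixture is at most $2^{1/\tanh t_-}$. Let $Y$ be the set of configurations whose overlap with $x$ is at least $e^{-8}V/2$. Then $\pi(Y)\le e^{-\delta V}$ for a constant $\delta>0$. The observation time is at most $4$ with probability at least $3/4$, and up to that time the mean overlap is at least $e^{-8}V$. The true law thus gives $Y$ a probability of at least $3/4-o(1)$, and the mixture gives it at least $1/2-o(1)$. It follows that $2^{1/\tanh t_-}e^{-\delta V}\ge1/2-o(1)$, that is, $t_-=O(1/V)$.

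No general construction can therefore bring the two time scales closer than a factor of order $H$. In terms of barriers, our window $\ln b=O(\ln V)$ is optimal up to a constant factor.

\subsection{Blurring is necessary without detailed balance}

Let a particle jump at the rate $1$ in one direction around a ring of $N$ sites, so that $H=\ln N$. Suppose that a set confines it with probability at least $1/2$ at all times up to $t_-=\sqrt N$. The mean time spent on a given site before $t_-$ is at most $2$, so this set has at least $t_-/4$ sites. A mixture of uniform laws on such sets gives each site a probability of at most $4/t_-$.

At a sharp time $t$, three quarters of the true law lie on at most $4\sqrt t+1$ sites, by Chebyshev's inequality. The two laws can be within $1/4$ of each other only if $t$ is at least of order $t_-^2$. The ratio $t/t_-$ is then at least of order $e^{H/2}$. Theorem 2(b) thus has no analogue for general master equations, and some averaging over time is needed in Theorem 1(b).

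\section{Summary and conclusions}
\label{conclusion}

We have shown that Palmer's decomposition into valleys can be constructed for every finite irreducible master equation, by an explicit and closed RG flow. The valleys are disjoint and nested, each of them confines the dynamics, and their number follows the singular values of the generator. The renormalized master equations predict the microscopic law from every initial condition, uniformly in time. With detailed balance, they also give the free-energy differences and the slow relaxation times with controlled errors. The infinite disorder hypothesis of Ref.~\cite{MG} is not needed. Its role is taken over by two estimates: the weight of the transient clusters decays geometrically along the order of crossing off, and the errors due to resampling are bounded by the total entropy that can be dissipated.

Several limitations remain. The powers of $H$ and $1/\epsilon$ in Eq.~(\ref{parameters}) are probably far from the best ones, and the constants make the bounds relevant only for large barriers. For the lattice models of section \ref{examples} the computational cost is $e^{O(V)}$, as it is for decimation. The construction identifies the barriers of a sample, but does not by itself compute their scaling exponents. Finally, the question raised in Ref.~\cite{MG} of a corresponding procedure in real space remains open. It would require replacing the global quantity $H$ by the entropy of a region of the size of the coherence length.

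\end{document}
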